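# A short proof of K-theoretic Tate–Poitou duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blumberg and Mandell identified the fiber of the completion map on the $K(1)$-local $K$-theory of a number ring with a shifted Anderson dual. Their proof constructs a pairing of descent spectral sequences and matches it with the Artin–Verdier pairing. We give a proof in which no product of cohomology classes is computed. The transposed duality map comes from a map of sheaves of modules over $K(1)$-local $K$-theory. Modulo $p$, each stalk of this map is a linear map between one-dimensional vector spaces over the graded field $\mathbb F_p[\beta^{\pm1}]$, so it only has to be nonzero.

## 1. Introduction

Let $p$ be an odd prime and $F$ a number field. Put
$$U=\operatorname{Spec}\mathcal O_F[1/p],\qquad \partial U=\coprod_{v\mid p}\operatorname{Spec}F_v,$$
and let $g\colon\partial U\to U$ be the natural map. Write
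$$\mathcal K=L_{K(1)}K,\qquad A=\mathcal K(U),\qquad N=N_F=\operatorname{fib}\bigl(\kappa\colon\mathcal K(U)\to\mathcal K(\partial U)\bigr).$$
Thus $N$ is an $A$-module.

For a spectrum $X$, let $X/p^\infty=\operatorname{colim}X/p^n=X\wedge M_{\mathbb Q_p/\mathbb Z_p}$, and let
$$DX=\Sigma^{-1}I_{\mathbb Q/\mathbb Z}(X/p^\infty)=\Sigma^{-1}I_{\mathbb Z_p}X$$
be the shifted Anderson dual. Then $DX=\operatorname{map}(X,D\mathbb S)$ and $\pi_nDX=\pi_{-1-n}(X/p^\infty)^*$, where $(-)^*=\operatorname{Hom}(-,\mathbb Q/\mathbb Z)$. In particular, a homotopy class $u\colon N\to D\mathbb S$ is the same thing as a character
$$\bar u\colon\pi_{-1}(N/p^\infty)\to\mathbb Q/\mathbb Z.$$

For a finite extension $k/\mathbb Q_p$, the Hasse invariant and the edge map of Thomason's descent spectral sequence give
$$e_k\colon\mathbb Q_p/\mathbb Z_p\cong H^2(k,\mu_{p^\infty})\to\pi_0(\mathcal K(k)/p^\infty).$$
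Composing $e_{F_v}$ with the boundary map $\mathcal K(F_v)\to\Sigma N_F$ gives
$$\iota_F\colon\mathbb Q_p/\mathbb Z_p\to\pi_{-1}(N_F/p^\infty).$$
This is the canonical map of [BM, §1]. It is independent of $v\mid p$ (see Lemma 2).

**Theorem A (the trace).** *The maps $\iota_F$ have a unique family of retractions $\bar u_F$ compatible with the $K$-theory transfers for inclusions of number fields.*

**Theorem B (duality).** *Let $u\colon N\to D\mathbb S$ be any map such that $\bar u\circ\iota_F$ is injective. Then the map*
$$N\to DA=\Sigma^{-1}I_{\mathbb Z_p}L_{K(1)}K(\mathcal O_F[1/p])$$
*adjoint to $A\wedge N\to N\xrightarrow{u}D\mathbb S$ is an equivalence.*

The map $u_F$ given by Theorem A is the map $u_{\mathcal O_F}$ of [BM, (1.7)]. Theorem B for $u=u_F$ is the main theorem of [BM], including its description of the equivalence.

### Previous work

The theorem is due to Blumberg and Mandell [BM], following related work of Clausen [Cl]. Cho [Ch] extended it to $p=2$. Braunling gave versions in terms of locally compact modules [B1] and in higher dimensions [B2]. The extensions [Ch] and [B2] build on the original method, which is the simplest previous proof I know. It has four parts.

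1. Construct $u_F$, using the compatibility of $K$-theory transfers with corestriction in the descent spectral sequence [BM, Theorem 1.5].
2. Identify $N$ and its module structure in terms of $j_!\mathcal K$ on $\operatorname{Spec}\mathcal O_F$, using recollement for hypersheaves and henselizations [BM, Theorems 2.5 and 2.7].
3. Construct a pairing of descent spectral sequences converging to the module action with finite coefficients [BM, Theorem 3.1].
4. Identify the pairing on $E_2$ with the Yoneda pairing of Artin–Verdier duality [BM, Theorem 3.2].

### What is new

The contribution is the proof. Parts 2–4, which occupy Sections 2–4 of [BM], are replaced by one additive calculation of a stalk (Lemma 3). There is no recollement, no multiplicative spectral sequence, no comparison of cup and Yoneda products, and no multiplication on a Moore spectrum. The only multiplicative fact needed about the stalk is that the Bott element is a unit. In part 1, the comparison of transfers is replaced by the divisibility of $\mathbb Q_p/\mathbb Z_p$.

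As in [BM], the deep inputs are Thomason's theorem and classical arithmetic duality. We use the latter for constructible sheaves, but only as a natural isomorphism of abelian groups. No result of [BM] is used.

Defining a dualizing object by representability and then computing it locally is the classical method of Tate and Verdier; see [S2, I §3.5 and the appendices to Chapter I] and [SGA4, XVIII]. Arithmetic duality for more general spectra is the subject of work of Schlank and Stojanoska announced in [BM]. I know of no full account of that work and do not use it.

## 2. Standard inputs

### Anderson duality

The spectrum $DX$ is always $p$-complete, and $D$ inverts mod $p$ equivalences. Dualizing the cofiber sequence $X/p\to X/p^\infty\xrightarrow{p}X/p^\infty$ gives a natural isomorphism
$$\pi_n\bigl((DX)/p\bigr)\cong\pi_{-1-n}(X/p)^*.\tag{1}$$
Under it, reduction mod $p$ is dual to $X/p\to X/p^\infty$.

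We also use **biduality**: if $X$ is $p$-complete and every $\pi_n(X/p)$ is finite, then $X\to DDX$ is an equivalence. Indeed, both sides are $p$-complete, so we may replace $X$ by $X/p$. On spectra whose homotopy groups are finite $p$-groups we have $D\simeq\Sigma^{-2}I_{\mathbb Q/\mathbb Z}$, and the claim is Pontryagin duality.

### Sheaves

For $Y=U$ or $\partial U$, let $\operatorname{Sh}(Y)$ be the $\infty$-category of hypersheaves of spectra on affine étale $Y$-schemes. We call its objects sheaves. See [Ja] and [CM, §2] for this formalism.

The category $\operatorname{Sh}(Y)$ is stable, presentable and closed symmetric monoidal. The pullback $g^*$ and the stalk functors preserve colimits, smash products and truncations. Stalks at geometric points detect equivalences.

For $V$ affine étale over $U$, let $\mathbb S[V]$ be the sheaf corepresenting $X\mapsto X(V)$, and let $\mathbb Z[V]$ be the free abelian sheaf on $V$. The stalks of $\mathbb S[V]$ are sums of copies of $\mathbb S$, so homotopy sheaves satisfy
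$$\pi_t(\mathbb S[V]\wedge X)=\mathbb Z[V]\otimes\pi_tX.$$

Call a sheaf *torsion* if its homotopy sheaves are $p$-primary torsion. For $X\in\operatorname{Sh}(U)$ define
$$\Gamma_cX=\operatorname{fib}\bigl(X(U)\to(g^*X)(\partial U)\bigr).$$
For a $p$-primary abelian sheaf $M$, put $H^s_c(U,M)=\pi_{-s}\Gamma_c(HM)$. This is the mapping-cone definition of compactly supported cohomology in [Mi, II §2]. The archimedean terms there vanish because $p$ is odd, and henselized and completed local fields have the same Galois groups.

### The theorems we cite

**(Desc)** Since $p$ is odd, affine étale schemes over $U$ have $p$-cohomological dimension at most $3$. Over $\partial U$ the bound is $2$ [SGA4, X §6; S2, II §5]. Consequently, for torsion $X\in\operatorname{Sh}(Y)$, the tower $(\tau_{\ge t}X)(Y)$ gives a natural, strongly convergent spectral sequence
$$H^s(Y,\pi_tX)\Rightarrow\pi_{t-s}X(Y).$$
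See [Ja, §6.1] and [CM, §2].

**(K)** The functor $\mathcal K$ is a sheaf of $E_\infty$-rings on $U$ and on $\partial U$ (Thomason [Th, Theorems 2.45 and 4.1]; also [CM, Theorem 7.14]). By Gabber and Suslin [Ga, Su], the $p$-completion of each stalk has homotopy ring $\mathbb Z_p[\beta^{\pm1}]$ with $|\beta|=2$. The homotopy sheaves with finite coefficients are
$$\pi_{2i}(\mathcal K/p^n)=\mathbb Z/p^n(i),\qquad\pi_{2i+1}(\mathcal K/p^n)=0,$$
compatibly with pullback and with change of $n$ [Th, Theorem 3.1].

**(AV)** For a constructible $p$-primary abelian sheaf $M$ on $U$, the groups $H^s_c(U,M)$ are finite, and
$$H^s_c(U,M)^*\cong\operatorname{Ext}^{3-s}_U(M,\mathbb G_m)$$
naturally in $M$ (Artin–Verdier [Mi, Theorem II.3.1]).

**(Inv)** Restriction from $\mathbb Q_p$ to a finite extension $k$ multiplies Hasse invariants by $[k:\mathbb Q_p]$ [S1, XIII §3]. For $v\mid p$, the composite
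$$\mathbb Q_p/\mathbb Z_p\cong H^2(F_v,\mu_{p^\infty})\to H^3_c(U,\mu_{p^\infty})$$
is an isomorphism independent of $v$. This is [Mi, II.2.1 and II.2.6] together with the Kummer sequence.

## 3. Compact supports

**Lemma 1.** *For torsion $X\in\operatorname{Sh}(U)$ there is a natural, strongly convergent spectral sequence*
$$E_2^{s,t}=H^s_c(U,\pi_tX)\Rightarrow\pi_{t-s}\Gamma_cX,\tag{2}$$
*concentrated in $0\le s\le3$. The functor $\Gamma_c$, and global sections on $U$ and $\partial U$, preserve colimits of torsion sheaves.*

*Proof.* Use the tower $\Gamma_c(\tau_{\ge t}X)$. By (Desc), its $t$-th term has no homotopy below degree $t-3$. Also, $\Gamma_c(\tau_{<t}X)$ has no homotopy in degrees $\ge t$. So in any fixed degree the tower is zero for $t\gg0$ and agrees with $\Gamma_cX$ for $t\ll0$. This gives (2).

Étale cohomology of a noetherian scheme commutes with direct sums, and hence so does $H^*_c$. By the spectral sequences, the three functors preserve direct sums of torsion sheaves. Being exact, they preserve all colimits of torsion sheaves. ∎

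An element $a\in\pi_nA$ defines a multiplication map $m_a\colon\Sigma^n\mathcal K\to\mathcal K$ in $\operatorname{Sh}(U)$.

**Lemma 2.** *There is a mod $p$ equivalence $c\colon\Gamma_c\mathcal K\to N$ which carries $\Gamma_c(m_a)$ to multiplication by $a$. Hence $N/p^n\simeq\Gamma_c(\mathcal K/p^n)$ for $1\le n\le\infty$. Under (Inv), $\iota_F$ is the edge map*
$$H^3_c(U,\mu_{p^\infty})\to\pi_{-1}(N/p^\infty)$$
*of (2).*

*Proof.* The map $\kappa$ factors through ring maps
$$A\to(g^*\mathcal K)(\partial U)\to\mathcal K(\partial U).$$
Passing to fibers gives an $A$-linear map $c$. The action of $a$ on its source is $\Gamma_c(m_a)$, because $X(U)\to(g^*X)(\partial U)$ is a transformation of lax monoidal functors.

By (K), the map $g^*\mathcal K/p\to\mathcal K/p$ on $\partial U$ is an isomorphism on homotopy sheaves. Thus $c$ is a mod $p$ equivalence. The identification of $N/p^n$ follows, using Lemma 1 for $n=\infty$.

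The last assertion is the naturality of the boundary map $(g^*X)(\partial U)\to\Sigma\Gamma_cX$ along
$$\mathcal K/p^\infty\longleftarrow\tau_{\ge2}(\mathcal K/p^\infty)\longrightarrow\Sigma^2H\mu_{p^\infty},$$
since these arrows define both edge maps. ∎

## 4. Proof of Theorem B

### The dualizing module

By Lemma 1, the functor $X\mapsto(\Gamma_cX)/p^\infty=\Gamma_c(X/p^\infty)$ from $\operatorname{Sh}(U)$ to spectra preserves colimits. It therefore has a right adjoint [Lu, Corollary 5.5.2.9]. Applying that adjoint to $\Sigma^{-1}I_{\mathbb Q/\mathbb Z}\mathbb S$ gives a sheaf $\omega$ and a natural equivalence
$$\operatorname{map}(X,\omega)\simeq D\Gamma_cX.$$
Let $\mathcal D=\mathcal Hom(\mathcal K,\omega)$. This is a sheaf of $\mathcal K$-modules, with
$$\mathcal D(V)=D\Gamma_c(\mathbb S[V]\wedge\mathcal K).\tag{3}$$

An element $a\in\pi_*A$ acts on $\mathcal D(U)=\operatorname{map}(\mathcal K,\omega)$ by precomposition with $m_a$. So Lemma 2 identifies $\pi_*\mathcal D(U)$ with $\pi_*DN$ as a $\pi_*A$-module.

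Any $u\in\pi_0DN$ is thus a global section of $\mathcal D$, and determines a $\mathcal K$-linear map
$$\varphi\colon\mathcal K\to\mathcal D,\qquad1\mapsto u.$$
On homotopy groups of global sections, $\varphi$ is $a\mapsto a\cdot u$. This is also the effect of the map $A\to DN$ adjoint to the pairing in Theorem B.

### Its stalks

**Lemma 3.** *Let $x$ be a geometric point of $U$.*

1. *The group $\pi_n(\mathcal D_x/p)$ has order $p$ for $n$ even and is zero for $n$ odd.*
2. *A class $u\in\pi_0DN$ has nonzero image in $\pi_0(\mathcal D_x/p)$ if and only if $\bar u\circ\iota_F$ is injective.*

*Proof.* Put $M_t=\pi_t(\mathcal K/p)$. This sheaf is zero for odd $t$ and locally isomorphic to $\mathbb Z/p$ for even $t$.

For $f\colon V\to U$ affine étale, the sheaf $\mathbb Z[V]\otimes M_t=f_!f^*M_t$ is constructible. So (AV) gives, naturally in $V$,
$$H^{3-r}_c(U,\mathbb Z[V]\otimes M_t)^*\cong\operatorname{Ext}^r_U(\mathbb Z[V]\otimes M_t,\mathbb G_m)=\operatorname{Ext}^r_V(M_t,\mathbb G_m).$$
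Apply the exact functor $(-)^*$ to (2) for $X=\mathbb S[V]\wedge\mathcal K/p$. By (1) and (3), the result is a spectral sequence
$$\operatorname{Ext}^r_V(M_t,\mathbb G_m)\Rightarrow\pi_{2-t-r}(\mathcal D(V)/p),\qquad0\le r\le3,\tag{4}$$
natural in $V$.

Take the filtered colimit of (4) over the connected affine étale neighborhoods $V$ of $x$. There are only four columns, so the colimit converges to $\pi_*(\mathcal D_x/p)$. For $t$ even and $V$ small enough, $M_t\cong\mathbb Z/p$ on $V$. The Kummer sequence then gives
$$\operatorname{Ext}^r_V(M_t,\mathbb G_m)\cong H^r(V,\mu_p).$$
Cohomology classes of positive degree vanish locally. Hence the colimit is zero for $r>0$ and has order $p$ for $r=0$. This proves part 1.

It also shows that the edge map
$$\pi_0(\mathcal D(V)/p)\to\operatorname{Hom}_V(\mu_p,\mathbb G_m)=\mathbb Z/p$$
becomes an isomorphism in the colimit. Its target does not change with $V$. So $u$ is nonzero in $\pi_0(\mathcal D_x/p)$ exactly when its image under the edge map for $V=U$ is nonzero.

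By the construction of (4), this image, viewed in $H^3_c(U,\mu_p)^*$, is the character
$$H^3_c(U,\mu_p)\to\pi_{-1}(N/p)\to\pi_{-1}(N/p^\infty)\xrightarrow{\bar u}\mathbb Q/\mathbb Z.$$
By Lemma 2 and the naturality of (2), it equals
$$H^3_c(U,\mu_p)\to H^3_c(U,\mu_{p^\infty})=\mathbb Q_p/\mathbb Z_p\xrightarrow{\bar u\circ\iota_F}\mathbb Q/\mathbb Z.$$
The image of the first arrow is the subgroup of order $p$, by the exact sequence $0\to\mu_p\to\mu_{p^\infty}\xrightarrow{p}\mu_{p^\infty}\to0$. A character of $\mathbb Q_p/\mathbb Z_p$ is nonzero on this subgroup if and only if it is injective. This proves part 2. ∎

### Conclusion

Suppose $\bar u\circ\iota_F$ is injective. For each $x$, the map $\varphi_x/p$ is a map of $p$-complete $\mathcal K_x$-modules, hence of modules over the $p$-completion of $\mathcal K_x$. By (K), the induced map
$$\mathbb F_p[\beta^{\pm1}]=\pi_*(\mathcal K_x/p)\longrightarrow\pi_*(\mathcal D_x/p)$$
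is $\mathbb Z_p[\beta^{\pm1}]$-linear. By Lemma 3 it is nonzero, and so bijective, in degree $0$. Since $\beta$ is a unit, it is bijective in every even degree. In odd degrees both sides vanish.

Thus $\varphi/p$ is an equivalence of sheaves. All sections of $\mathcal K$ and $\mathcal D$ are $p$-complete, so $\varphi$ is an equivalence. Taking global sections shows that $A\to DN$ is an equivalence.

Finally, $N$ is $p$-complete, and each $\pi_n(N/p)$ is finite by (2) and (AV). The map in Theorem B is the transpose of $A\to DN$, namely the composite
$$N\to DDN\to DA.$$
The first arrow is an equivalence by biduality, and the second is the dual of an equivalence. ∎

## 5. Proof of Theorem A

**The map $\iota_{\mathbb Q}$ is an isomorphism.** Take $F=\mathbb Q$. The restriction
$$H^s(U,\mathbb Q_p/\mathbb Z_p)\to H^s(\mathbb Q_p,\mathbb Q_p/\mathbb Z_p)$$
is bijective for $s=0$. It is injective for $s=1$, because a Galois character in its kernel is unramified at every finite prime, and so is trivial by Minkowski's theorem. Hence $H^s_c(U,\mathbb Q_p/\mathbb Z_p)=0$ for $s=0,1$.

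Consider (2) for $\mathcal K/p^\infty$. The only terms that can contribute to $\pi_{-1}$ are $E_2^{1,0}$ and $E_2^{3,2}$. The only possible differential involving the latter has source $E_3^{0,0}$. We have just shown that $E_2^{0,0}=E_2^{1,0}=0$. So the edge map, which is $\iota_{\mathbb Q}$ by Lemma 2, is an isomorphism.

**Transfers.** For $F\subset E$, restriction of scalars from $\mathcal O_E[1/p]$ to $\mathcal O_F[1/p]$ preserves finitely generated projective modules and commutes canonically with $-\otimes\mathbb Q_p$. It therefore induces a map between the fiber sequences defining $N_E$ and $N_F$. This gives transfers $\operatorname{tr}_{E/F}\colon N_E\to N_F$, which are transitive in towers. We claim that
$$\operatorname{tr}_{F/\mathbb Q}\circ\iota_F=\iota_{\mathbb Q}.\tag{5}$$

Choose $v\mid p$, and put $k=F_v$ and $d=[k:\mathbb Q_p]$. Transfers commute with the boundary maps, so it suffices to prove $\operatorname{tr}_{k/\mathbb Q_p}\circ e_k=e_{\mathbb Q_p}$.

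Let $\operatorname{res}\colon\mathcal K(\mathbb Q_p)\to\mathcal K(k)$ be induced by the inclusion of fields. By (Inv) and naturality under pullback,
$$\operatorname{res}(e_{\mathbb Q_p}(z))=e_k(dz).$$
The composite $\operatorname{tr}\circ\operatorname{res}$ is induced by the functor $P\mapsto P\otimes_{\mathbb Q_p}k\cong P^{\oplus d}$, so it is multiplication by $d$. Therefore
$$\operatorname{tr}(e_k(dz))=d\,e_{\mathbb Q_p}(z)=e_{\mathbb Q_p}(dz).$$
Every element of $\mathbb Q_p/\mathbb Z_p$ has the form $dz$. This proves (5).

**The retractions.** Put
$$\bar u_F=\iota_{\mathbb Q}^{-1}\circ\operatorname{tr}_{F/\mathbb Q}.$$
By (5), this is a retraction of $\iota_F$. The family is compatible with transfers by transitivity. It is the only such family, since $\bar u_{\mathbb Q}$ must be $\iota_{\mathbb Q}^{-1}$, and compatibility for $\mathbb Q\subset F$ then determines $\bar u_F$. ∎

This completes the proof of the Blumberg–Mandell theorem.

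## 6. Two by-products

**The hypothesis of Theorem B is necessary.** Suppose $u$ induces an equivalence $N\to DA$. By (1), the groups $\pi_n(A/p)$ are then finite, so the transpose $A\to DN$ is an equivalence by biduality. Hence $u_F=a\cdot u$ for some $a\in\pi_0A$. Since $u_F$ is nonzero in $\pi_0(\mathcal D_x/p)$, so is $u$. By Lemma 3, $\bar u\circ\iota_F$ is injective.

**Duality with coefficients.** We proved that $\varphi\colon\mathcal K\to\mathcal Hom(\mathcal K,\omega)$ is an equivalence of sheaves of $\mathcal K$-modules. So for every sheaf $X$ of $\mathcal K$-modules on $U$, the trace $u_F$ induces an equivalence
$$\operatorname{map}_{\mathcal K}(X,\mathcal K)\simeq\operatorname{map}(X,\omega)\simeq\Sigma^{-1}I_{\mathbb Z_p}\Gamma_cX.$$
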